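# Persistence of the Current-Carrying State of Hall Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive the ideal flow of a Hall fluid in a large annulus from the Schrödinger equation for interacting electrons, with all Landau levels retained. The main hypothesis is a jump in the chemical potential at filling $\nu$; no trial wave function or spectral gap is used. A logarithmic potential, applied at any rate, produces a current whose cyclotron average has a $1/r$ profile. Conservation of angular momentum protects this flow for all time, up to an explicit and energetically sharp Hall voltage that exceeds the jump. For times up to a power of the sample size, the charge transported inward across the bulk is $\nu$ times the angular momentum gained per particle.

---

The classic test of a superfluid is a current that circulates in a ring and does not die. For helium and for superconductors one knows the profile of such a current and the reason it lasts. Wilczek [1] asked what the corresponding state of a quantum Hall fluid is. From trial wave functions he argued that bringing a charge into the hole of an annulus sets up a flow with velocity proportional to $1/r$, and that the charge moved between the edges is $\nu$ times the angular momentum gained per particle. He assumed that the density stays uniform, and left open the conditions under which the ideal flow occurs.

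Here I give those conditions for electrons with a screened repulsion, and prove that the true time evolution produces the flow. Suppose the chemical potential jumps by $\Delta$ at filling $\nu$, and the annulus has radii $r_1<r_2$. The flow then lasts forever, however abruptly it was started, if the Hall voltage stays below

$$
eV_c=\Delta\,\frac{\ln\kappa}{\sigma-1-\ln\sigma},\qquad \kappa=\frac{r_2^2}{r_1^2},\qquad \sigma=\frac{\ln\kappa}{\kappa-1}. \tag{1}
$$

Above this voltage the uniform fluid no longer minimizes the energy at fixed angular momentum. For $r_2=2r_1$ the threshold is about $5.9\,\Delta$, and for a narrow ring it is about $4\Delta\,r_1/(r_2-r_1)$. The precise statements are Results 1–4 below. Their errors vanish in the limit of a large sample.

Laughlin's flux argument [2] is the prototype of the charge transport, and it has been made rigorous for his wave function on a thin cylinder [3]. Geller and Vignale [4] obtained equilibrium bulk currents from the chemical potential jump by a gradient expansion. The rigorous real-time results for interacting Hall systems [5–7] concern lattice models with a spectral gap, driven slowly, over long but finite times. Within that range they are much more accurate than mine. What I believe to be new is control that is uniform in time and in the driving rate, obtained from the equation of state, together with the threshold (1).

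I borrow several ideas. These are stability from conserved quantities [8], sliding-window energy estimates [9], and the use of momentum balance to trade current for stress [10–12].

## 1. Approach Through the Equation of State

### 1.1 Electrons and Two Bounds

Set $\hbar$, the mass and the carrier charge to one, so that $B>0$ is the cyclotron frequency. With $x^\perp=(-x_2,x_1)$, the Hamiltonian for spinless fermions is

$$
H_0=\sum_k\tfrac12\Pi_k^2+\sum_{k<l}w(x_k-x_l),\qquad \Pi=-i\nabla-\tfrac B2x^\perp. \tag{2}
$$

The interaction $w\ge0$ is radial, is $C^2$ away from the origin, and satisfies

$$
w+|x||\nabla w|+|x|^2|\nabla\nabla w|\le Cu,\qquad u(x)=|x|^{-1}(1+|x|)^{-2}. \tag{3}
$$

This includes a Coulomb repulsion of any strength screened by a gate. Throughout, $C$ and $c$ denote positive constants independent of sample size and time.

A state is a density matrix on Fock space commuting with the particle number $\hat N$. All walls impose Dirichlet conditions. Write $N$ and $K$ for the mean number and kinetic energy, and $\rho$, $j$, $\rho_2$ for the density, current and density of ordered pairs. Let

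$$
\tau_{ab}(x)=\sum_k\mathrm{Re}\,\langle\Pi_{ka}\,\delta(x-x_k)\,\Pi_{kb}\rangle .
$$

Then $K=\frac12\int\mathrm{tr}\,\tau$, and both $|j|$ and $\frac12|\nabla\rho|$ are at most $(\rho\,\mathrm{tr}\,\tau)^{1/2}$.

The exclusion principle supplies two bounds, valid in every state:

$$
\int\rho^2\le CK,\qquad \iint_{|x-x'|<d}\rho_2\le Cd^2(K+N). \tag{4}
$$

The first is the magnetic Lieb–Thirring inequality [13]. The second follows by local exclusion, in the manner of [14]. For $d\le\frac12$, lay down a grid of squares of side $2d$, and in each choose a gauge with bounded vector potential. The $k$th Neumann eigenvalue of a square, counting from $k=0$, is at least $ck/d^2$. So $n$ fermions in it have kinetic energy at least $c\,n(n-1)/d^2-Cn$. Sum over squares and average over shifts of the grid. Two points closer than $d$ share a square with probability at least $\frac14$, which gives the bound. For $d>\frac12$, use the unit grid and $2nn'\le n^2+n'^2$.

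Summing over dyadic distances gives, for $R\ge2$,

$$
\iint\rho_2\,u\le C(K+N),\qquad \iint\rho_2\,u\,\min\Big(1,\frac{|x-x'|}{R}\Big)\le C(K+N)\frac{\ln R}{R}, \tag{5}
$$

where $u$ is evaluated at $x-x'$.

I also need to look at a state through a window. For any Lipschitz function $0\le\chi\le1$, there is a state whose reduced density matrices are the original ones multiplied by $\chi$ in every argument [15]. Its density is $\chi^2\rho$ and its kinetic energy is

$$
\tfrac12\int\big(\chi^2\,\mathrm{tr}\,\tau+\chi\nabla\chi\cdot\nabla\rho+|\nabla\chi|^2\rho\big). \tag{6}
$$

Since $w\ge0$, its interaction energy is at most $\frac12\iint\chi^2(x)\rho_2\,w$.

### 1.2 Incompressibility

Let $F(D)$ be the least value of $\langle H_0-\mu\hat N\rangle$ in a bounded region $D$. By (4), $-C|D|\le F(D)\le0$, and minimizers have $K+N\le C|D|$. Define the pressure by

$$
P(\mu,B)=-\liminf_{\ell\to\infty}F(\square_\ell)/\ell^2,
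$$

where $\square_\ell$ is a square of side $\ell$.

View the minimizer in $\square_\ell$ through the translates of a window $\chi$ vanishing outside $D$, and integrate over translations. The middle term of (6) drops out. Each translate meeting the square gives at least $F(D)$, and these translates have measure $\ell^2+O(\ell)$. Letting $\ell\to\infty$ gives $F(D)\le-P\int\chi^2+C\int|\nabla\chi|^2$. Choose $\chi$ to reach one within unit distance of the boundary. For squares and annuli this yields

$$
F(D)\le-P|D|+C|\partial D|. \tag{7}
$$

In particular the lower limit defining $P$ is a limit.

For a bound in the other direction, take any state in a parallelogram $D$ and tile a huge square with its magnetic translates. Estimate the interaction between different tiles using $2\rho(x)\rho(x')\le\rho(x)^2+\rho(x')^2$ and $\int_{|x|>d}u\le C/(1+d)$. Comparison with $F$ for the huge square gives

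$$
\langle H_0-\mu\hat N\rangle+C\int\frac{\rho(x)^2\,d^2x}{1+\mathrm{dist}(x,\partial D)}\ge-P|D|. \tag{8}
$$

The energy density is the convex function $e(\rho,B)=\sup_\mu[\mu\rho-P(\mu,B)]$. The pressure vanishes for $\mu\le0$, and (8), applied to one particle in a small tile, shows that it grows faster than linearly. The supremum is therefore attained at bounded $\mu$, locally uniformly in $\rho$ and $B$. By convex duality, $e$ is the limiting least energy per area of a large square at mean density $\rho$.

My main hypothesis, assumed from now on, is the following.

**(I)** *At $\rho_0=\nu B/2\pi>0$, the left and right derivatives $\mu_-$ and $\mu_+$ of $e$ with respect to $\rho$ differ by $\Delta=\mu_+-\mu_->0$.*

With $e_0=e(\rho_0,B)$, this says

$$
P(\mu,B)=\mu\rho_0-e_0\qquad\text{for }\mu_-\le\mu\le\mu_+. \tag{9}
$$

Degenerate ground states, gapless edges and gapless neutral modes are all allowed.

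For the velocity profile I must also exclude a first-order transition as the field varies at fixed filling. Let $\phi(B)=e(\nu B/2\pi,B)/(\nu B/2\pi)$ be the energy per particle.

**(S)** *The function $\phi$ is differentiable at the given $B$.*

This fails for at most countably many $B$. Indeed, dilating a state by $e^\eta$ preserves its filling and replaces $B$ by $Be^{-2\eta}$. Its energy becomes $e^{-2\eta}K+\langle\sum w(e^\eta(x_k-x_l))\rangle$. Restrict to states with $K\le CN$, which include the minimizers for all $|\eta|\le1$. By (3) and (5), the second derivative in $\eta$ is at most $CN$. So $\phi(Be^{-2\eta})-C\eta^2$ is a limit of infima of concave functions, and is concave. It follows also that $\phi$ has a second-order Taylor expansion at almost every $B$.

### 1.3 Local Energy

Put $y=x/R$ and $s=|y|$. The sample is $RA$, where $A=\{s_1<s<s_2\}$ is a fixed annulus and $R$ is large. The small parameter will be

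$$
\epsilon=R^{-1/2}\ln R .
$$

For a function $f(y)$, let $\|f\|$ be its supremum norm plus its Lipschitz constant, and let $\int f$ be its integral over $A$. Extend $f$ to the plane without changing these bounds or its range.

Consider states in the sample with $K+N\le CR^2$. For a symmetric matrix $M$ with eigenvalues in $[\frac12,2]$, define

$$
\mathsf e_M(x)=\tfrac12\mathrm{tr}(M^{-2}\tau)+\tfrac12\int\rho_2(x,x')\,w(M(x-x'))\,d^2x',
$$

$$
\mathcal H_M[f]=R^{-2}\!\int f(x/R)\,\mathsf e_M\,d^2x,\qquad \mathcal N[f]=R^{-2}\!\int f(x/R)\,\rho\,d^2x. \tag{10}
$$

The integral of $\mathsf e_M$ is the energy after the change of variables $x\to Mx$, which takes the field to $B/\det M$.

Take a window $\chi$ in $\square_\ell$, with bounded gradient, equal to one beyond unit distance from the boundary. Shift it by $z$, restrict the state with it, apply $M$, and use (8). This gives

$$
\int\chi(x-z)^2(\mathsf e_M-\mu\rho)+C\int_{\square_\ell+z}\frac{\mathrm{tr}\,\tau+\rho+\rho^2}{1+\mathrm{dist}(x,\partial\square_\ell+z)}\ \ge\ -\ell^2\det M\;P\Big(\mu,\frac B{\det M}\Big).
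$$

The second term includes the gradient terms produced by the window.

Multiply by $f(z/R)\ge0$, integrate over those $z$ for which the window meets the sample, and divide by $R^2\int\chi^2$. By (4), the second term contributes $O(\ln\ell/\ell)$. In the first, replacing $f(z/R)$ by $f(x/R)$ costs $O(\ell/R)$ by (5). On the right, windows overlapping the walls cost $O(\ell/R)$, and replacing $\int\chi^2$ by $\ell^2$ costs $O(1/\ell)$. With $\ell=\sqrt R$ we obtain

$$
\mathcal H_M[f]-\mu\,\mathcal N[f]\ \ge\ -\det M\;P\Big(\mu,\frac B{\det M}\Big)\int f-C\epsilon\|f\|\qquad(f\ge0), \tag{11}
$$

uniformly in $M$ and for bounded $\mu$.

Now measure energy and density from their plateau values:

$$
h[f]=\mathcal H_1[f]-e_0\int f,\qquad n[f]=\mathcal N[f]-\rho_0\int f .
$$

Let $m(y)$ take values in $[\mu_-,\mu_+]$, with $\|m\|\le C$. Write $m=\mu_+f+\mu_-(1-f)$ with $0\le f\le1$. Apply (11) with $M=1$ to the pairs $(f,\mu_+)$ and $(1-f,\mu_-)$, and add. By (9),

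$$
h[1]-n[m]\ge-C\epsilon. \tag{12}
$$

If $m$ stays a distance $\gamma>0$ from both ends of the plateau, we may replace it in (12) by $m\pm\gamma f$, for any $f$ with $\|f\|\le1$. Hence

$$
\gamma\,|n[f]|\le h[1]-n[m]+C\epsilon\qquad(\|f\|\le1). \tag{13}
$$

The excess energy thus bounds the *first* power of the density deviation. This is the consequence of incompressibility that will give control for unlimited times.

Call a family of states *cold* if, with uniform constants,

$$
K+N\le CR^2,\qquad h[1]\le C\epsilon,\qquad |n[f]|\le C\epsilon\|f\|\quad\text{for all }f. \tag{14}
$$

### 1.4 Stress

The stress is the symmetric tensor

$$
T_{ab}(x)=\tau_{ab}(x)-\tfrac12\int\rho_2(x,x')\,(x-x')_a\,\partial_bw(x-x')\,d^2x'. \tag{15}
$$

Define $\mathcal T_{ab}[f]$ from it as in (10). For symmetric $S$, (3) and (5) give

$$
\mathcal H_{e^{\eta S}}[f]=\mathcal H_1[f]-\eta\,S_{ab}\mathcal T_{ab}[f]+O(\eta^2).
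$$

Let the state be cold, with $0\le f\le1$ and $\|f\|\le C$. In (11), choose the $\mu$ that attains the supremum defining $e(\rho_0/\det M,B/\det M)$. Since $\mathcal N[f]=\rho_0\int f+O(\epsilon)$, we get

$$
\mathcal H_M[f]\ge\rho_0\,\phi(B/\det M)\int f-C\epsilon .
$$

For $M=1$ this says $h[f]\ge-C\epsilon$. The same holds for $1-f$, while $h[1]\le C\epsilon$, so $h[f]=O(\epsilon)$. Combining these facts gives, for both signs of $\eta$,

$$
\eta\,S_{ab}\mathcal T_{ab}[f]\le\rho_0\big[\phi(B)-\phi(Be^{-\eta\,\mathrm{tr}S})\big]\int f+C(\eta^2+\epsilon). \tag{16}
$$

Take $\eta=\pm\sqrt\epsilon$. For traceless $S$ the bracket vanishes, so the traceless part of $\mathcal T[f]$ is $O(\sqrt\epsilon)$. Under (S), the choice $S=1$ then gives

$$
\mathcal T_{ab}[f]=\rho_0B\phi'(B)\,\delta_{ab}\int f+O(\delta). \tag{17}
$$

Here $\delta\ge\sqrt\epsilon$ depends only on $R$ and $\phi$, and tends to zero as $R\to\infty$. Wherever $\phi$ has a second-order expansion, $\delta=O(\sqrt\epsilon)$. Both conclusions extend to all Lipschitz $f$ by linearity.

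The coefficient in (17) is the internal pressure of [12, 16]. It is the same in every cold state, stationary or not.

## 2. Charge Insertion and Angular Momentum

### 2.1 Insertion at Any Rate

Start from a ground state of $H_0-\mu_0\hat N$ in the sample, with $\mu_0=\frac12(\mu_++\mu_-)$. By (7), $h[1]-\mu_0n[1]\le C/R$. Then (13), with $m=\mu_0$, shows that this state is cold.

Now charge a wire along the axis, so that the Hamiltonian becomes

$$
H(t)=H_0+p(t)\sum_kV(x_k/R),\qquad V(y)=B\ln s. \tag{18}
$$

The schedule $p$ is continuously differentiable, with

$$
p(0)=0,\qquad |p(t)|\le p_*,\qquad \int_0^\infty|\dot p|\,dt\le\Lambda .
$$

Constants may depend on $p_*$ and $\Lambda$, but on nothing else about the schedule. It may be nearly sudden, or it may take a time exponentially long in $R$.

The number $N$ is conserved, and the total work done is at most $C\Lambda N$. So $K+N\le CR^2$ and $n[1]=O(\epsilon)$ at all times. The energy balance reads

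$$
\frac d{dt}\big(h[1]+p\,n[V]\big)=\dot p\,n[V]. \tag{19}
$$

The continuity equation gives $|\frac d{dt}n[V]|\le CR^{-3}\int|j|\le C/R$. By (19), $h[1]\le C\epsilon+Ct/R$. Using (13) with $m=\mu_0$ again, we see that the state stays cold for $t\le\sqrt R$, whatever the value of $p_*$.

### 2.2 Angular Momentum

For longer times we use the conserved canonical angular momentum

$$
L=\sum_kx_k\wedge\Pi_k+\frac B2\sum_k|x_k|^2 .
$$

The expectation of the first sum is $\int x\wedge j=O(R^3)$. Therefore

$$
R^{-4}\langle L\rangle=\tfrac B2\,\mathcal N[s^2]+O(1/R), \tag{20}
$$

and so $n[s^2]=O(\epsilon)$ for all time.

We may thus subtract from $V$ any function $c_0+c_1s^2$, at a cost $O(\epsilon)$ in $n[V]$. Choose it to agree with $V$ at both walls, and call the difference $U$. Since $V$ is concave in $s^2$, we have $U\ge0$. The maximum $U_*$ lies at $s^2=s_1^2/\sigma$, with $\sigma$ as in (1). I define the critical strength by

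$$
U_*=\frac B2(\sigma-1-\ln\sigma),\qquad p_c=\frac\Delta{U_*}. \tag{21}
$$

The Hall voltage is $\frac12pB\ln\kappa$, so $p=p_c$ gives (1).

Suppose $p_*<p_c$. The function

$$
m=\mu_0+p(t)\big(\tfrac12U_*-U\big)
$$

stays a distance $\gamma=\frac12\Delta(1-p_*/p_c)$ from the ends of the plateau. Moreover $h[1]-n[m]=h[1]+p\,n[U]+O(\epsilon)$. Integrating (19) and using $n[V]=n[U]+O(\epsilon)$ gives

$$
h[1]-n[m]\le C\epsilon+\int_0^t|\dot p|\,|n[U]|\,dt'. \tag{22}
$$

By (13), the same right side, multiplied by a constant, bounds $|n[U]|$ at time $t$. Grönwall's inequality gives $|n[U]|\le C\epsilon\,e^{C\Lambda}$. Then (22) and (13) bound every $n[f]$, and (22) bounds $h[1]$. We have proved:

**Result 1.** *If $p_*<p_c$, the state is cold for all $t\ge0$. In particular its density, averaged against any Lipschitz function on the scale of the sample, equals $\nu B/2\pi$ up to $O(R^{-1/2}\ln R)$, uniformly in time. For arbitrary $p_*$ the same holds for $t\le\sqrt R$.*

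Only the coldness of the initial state was used. The conclusion therefore survives any initial disturbance that raises $\langle H_0-\mu_0\hat N\rangle$ by $O(\epsilon R^2)$, whether rotationally symmetric or not.

### 2.3 The Threshold

Every cold state has energy

$$
R^{-2}\langle H\rangle=\int(e_0+pV\rho_0)+O(\epsilon).
$$

I now show that for $|p|>p_c$ one can do better without changing the conserved quantities.

Any positive radial step function $\varrho(y)$ can be realized as a density profile. Fill the sample with squares of side $\ell=\sqrt R$, separated by corridors of width $\sqrt\ell$. Put each square in the state of least energy at the local mean density. By (4) and the estimate used for (8), the interaction between squares is $O(R^2\ell^{-1/2})$. With (20),

$$
R^{-2}N\to\int\varrho,\qquad R^{-4}\langle L\rangle\to\frac B2\int s^2\varrho,\qquad R^{-2}\langle H\rangle\to\int\big[e(\varrho,B)+pV\varrho\big].
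$$

For $p>p_c$, take $\varrho=\rho_0+\eta\zeta$. Let $\zeta$ be negative on a thin ring at the maximum of $U$, and positive on thin rings at the two walls. Choose the weights so that $\int\zeta=\int s^2\zeta=0$ and $\int|\zeta|=2$. The right derivative of the limiting energy at $\eta=0$ is

$$
\mu_+-\mu_-+p\int U\zeta .
$$

As the rings shrink, this tends to $\Delta-pU_*<0$. So thin enough rings and small $\eta>0$ lower the energy. For $p<-p_c$, reverse the sign of $\zeta$.

To match the conserved quantities exactly, perturb $\varrho$ slightly in three ways, so that the three pairs $(\int\varrho,\int s^2\varrho)$ form a triangle around the uniform pair. The energy gain survives by continuity. For large $R$, a mixture of the three states has exactly the initial $N$ and $\langle L\rangle$.

**Result 2.** *If $|p|>p_c$, then for large $R$ there is a state with the initial mean particle number and angular momentum whose energy lies below that of every cold state by at least $cR^2$.*

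The favorable move depletes a ring in the interior and feeds both edges, or the reverse. Simply moving charge from one edge to the other would change $L$. That is why the threshold exceeds $\Delta$.

## 3. Flow and Transport

### 3.1 Balance of Forces

Let $X(x)$ be a smooth vector field with compact support inside the sample. The Heisenberg equation for $\frac12\sum_k(X\cdot\Pi_k+\Pi_k\cdot X)$ is

$$
\begin{aligned}
\frac d{dt}\int X\cdot j={}&B\int X^\perp\!\cdot j-p\int\rho\,X\cdot\nabla_xV(x/R)+\int\tau_{ab}\,\partial_aX_b\\
&-\frac14\int\rho\,\nabla^2\mathrm{div}X-\frac12\iint\rho_2\,[X(x)-X(x')]\cdot\nabla w(x-x').
\end{aligned} \tag{23}
$$

This holds for every solution of finite energy. Indeed, the operator generates the flow of $X$ together with a smooth phase. That group preserves the Dirichlet form domain, and by (3) and (5) the transformed energy form is continuously differentiable in the group parameter.

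Take $X=G(x/R)$, with $G$ smooth and compactly supported in $A$, and define

$$
J[G]=R^{-1}\int G(x/R)\cdot j\,d^2x .
$$

A current density of order $1/R$ gives $J$ of order one.

Divide (23) by $R$. The fourth term is $O(R^{-2})$. In the last term, replace $X(x)-X(x')$ by $((x-x')\cdot\nabla)X(x)$. By (5) the error is $O(\ln R/R)$, and the result combines with the third term to give $\mathcal T_{ab}[\partial_aG_b]$. In a cold state (17) makes this $O(\delta)$, since $\int\mathrm{div}\,G=0$. Thus, under (S),

$$
\frac d{dt}J[G]=B\,J[G^\perp]-p\,\rho_0\int G\cdot\nabla V+O(\delta). \tag{24}
$$

If $\mathrm{div}\,G=0$, only the traceless stress enters. The error is then $O(\sqrt\epsilon)$, and (S) is not needed.

### 3.2 Profile

Without its error term, (24) is solved by $\rho_0\int G\cdot(\alpha\hat\theta+\beta\hat r)/s$, provided $\dot\alpha=-B\beta$ and $\dot\beta=B(\alpha-p)$. The solution starting from rest is

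$$
\alpha(t)=p(t)-\int_0^t\dot p(t')\cos B(t-t')\,dt',\qquad \beta(t)=-\int_0^t\dot p(t')\sin B(t-t')\,dt'. \tag{25}
$$

The oscillating terms are Kohn's cyclotron mode [17].

Let $Y[G]$ be the difference between $J[G]$ and this solution, and put $Z=Y[G]+iY[G^\perp]$. Applying (24) to $G$ and to $G^\perp$ gives $\dot Z=-iBZ+O(\delta)$. Hence

$$
Z(t')=e^{-iB(t'-t)}Z(t)+O(\delta|t'-t|).
$$

Denote by a bar the average over the single period $[t,t+2\pi/B]$. The first term averages to zero, however large $Z(t)$ has become. So $\bar Z=O(\delta)$, and errors do not accumulate.

**Result 3.** *Assume (S). Uniformly over the times covered by Result 1,*

$$
\overline{J[G]}=\rho_0\int G\cdot\frac{\bar\alpha\,\hat\theta+\bar\beta\,\hat r}{s}+O(\delta). \tag{26}
$$

*If $p$ is constant during the period, then $\bar\alpha=p$ and $\bar\beta=0$. In the sense of (26), the bulk current is then*

$$
\bar j=\frac{\nu B}{2\pi}\,\frac pr\,\hat\theta .
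$$

*For $p_*<p_c$ this holds for all time. For almost every $B$ the error is $O(R^{-1/4}\sqrt{\ln R})$.*

This is the ideal flow of [1], and it obeys the Hall relation with conductivity $\nu e^2/h$.

The initial ground state is stationary under $H_0$, so (24) with $p=0$ gives $J[G]=O(\delta)$ at $t=0$. Consequently (26) also holds without the bars, with error $O(\delta(1+t))$.

### 3.3 Transported Charge

Let $g$ be a smooth weight supported in $(s_1,s_2)$, with $\int g\,ds=1$. Let $Q(t)$ be the mean net number of particles that have crossed the circle $r=Rs$ inward, averaged with this weight. The continuity equation gives $\dot Q=-J[g\hat r]$. The kinetic angular momentum per particle on these circles is

$$
\lambda=\frac{J[g\hat\theta]}{2\pi\rho_0}.
$$

The field $G=g\hat\theta$ is divergence free, is orthogonal to $\nabla V$, and has $G^\perp=-g\hat r$. So (24) becomes $2\pi\rho_0\dot\lambda=B\dot Q+O(\sqrt\epsilon)$. Integrate in time. Under (S) we also have $\lambda(0)=O(\delta)$ and, by (26), $\bar\lambda=\bar\alpha+O(\delta)$.

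**Result 4.** *For any $p_*$ and $t\le\sqrt R$,*

$$
Q(t)=\nu\,[\lambda(t)-\lambda(0)]+O\big(tR^{-1/4}\sqrt{\ln R}\big). \tag{27}
$$

*If (S) holds and the schedule has ended at the value $p$ by a time $t\le R^{1/5}$, then $\bar Q\to\nu p$ as $R\to\infty$.*

Equation (27) is Wilczek's relation, now local in radius and valid at each instant of a process that need not be adiabatic. One unit of angular momentum per particle accompanies a transported charge $\nu e$. The estimate resolves this fraction of one electron in a sample containing of order $R^2$ of them.

### 3.4 Scope

The proofs of Results 1 and 3 apply to any smooth radial potential $V$. One takes $U=V-c_0-c_1s^2$, with $U_*$ its oscillation, and the velocity becomes $pV'(s)/BR$. So two conditions produce a lasting $1/r$ flow: the potential must be logarithmic across the sample, and the voltage should stay below (1).

Hypotheses (I) and (S) hold for free electrons at integer $\nu$, with $\Delta=B$. They can be dispensed with for a weak interaction $\xi w$ at integer $\nu$. Since $w\ge0$, (11) remains true with the free pressure. By (5), the free ground state is a trial state with excess energy $O(\xi R^2)$. The proofs of Result 1, (26) and (27) then go through with $\epsilon$ replaced by $\epsilon+\xi$ and $\delta=\sqrt{\epsilon+\xi}$, still uniformly in time for the first two.

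At fractional $\nu$, (I) is the accepted thermodynamic characterization of a plateau [4], but I have not proved it. The recent proof of the Laughlin gap [18] concerns a model projected to the lowest level. Nor have I shown that (I) forces $\nu$ to be rational.

Result 2 shows that the conservation laws cease to protect the flow above $p_c$, but it gives no decay rate. Edge currents, impurities and the unscreened Coulomb interaction lie outside the argument.

## References

[1] F. Wilczek, *Remarks on the Current-Carrying State of Hall Superfluids*, cond-mat/9604007.

[2] R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981).

[3] S. Bachmann, S. Schraven, J. Shapiro and S. Warzel, *Fractional Hall Conductance of Laughlin States from a Topological Index*, arXiv:2608.27767.

[4] M. R. Geller and G. Vignale, *Universal Equilibrium Currents in the Quantum Hall Fluid*, cond-mat/9412028.

[5] S. Bachmann, W. De Roeck and M. Fraas, arXiv:1705.02838; the same authors with M. Lange, *Exactness of linear response in the quantum Hall effect*, arXiv:2006.13301.

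[6] S. Teufel, *Non-equilibrium almost-stationary states and linear response for gapped quantum systems*, arXiv:1708.03581.

[7] M. Wesle, G. Marcelli, T. Miyao, D. Monaco and S. Teufel, *Near linearity of the macroscopic Hall current response in infinitely extended gapped fermion systems*, arXiv:2411.06967.

[8] V. I. Arnold, Dokl. Akad. Nauk SSSR **162**, 975 (1965).

[9] M. Lewin, E. H. Lieb and R. Seiringer, Pure Appl. Anal. **2**, 35 (2020).

[10] S. Fournais, Commun. Math. Phys. **216**, 375 (2001).

[11] C. Hoyos and D. T. Son, *Hall Viscosity and Electromagnetic Response*, arXiv:1109.2651.

[12] B. Bradlyn, M. Goldstein and N. Read, Phys. Rev. B **86**, 245309 (2012).

[13] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010), Chapter 4.

[14] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).

[15] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

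[16] N. R. Cooper, B. I. Halperin and I. M. Ruzin, Phys. Rev. B **55**, 2344 (1997).

[17] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[18] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.
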